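\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\df}[1]{{\bf #1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}

\title{Polynomial inequalities with contractible slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parametrized systems of strict polynomial inequalities are compared under the insertion and deletion of slack variables that enter a polynomial matrix inequality affinely. It is shown that a system can be converted in this way into a linear matrix inequality, by one chain of steps valid for all values of the parameters, if and only if each of its solution sets is empty or contractible. No nonlinear change of variables is needed. In the absence of parameters, simple homotopy type is a complete invariant. It is also shown that the mode-dependent gains that stabilize a switched linear system can have the homotopy type of a sphere of any dimension. These results answer questions of D.~Lee.
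\end{abstract}

\maketitle

\section{Introduction}

This article determines which design problems
\[
\text{given data $\theta$, find $x$ such that $(\theta,x)\in E$,}
\]
with $E$ open and semialgebraic, can be turned into a linear matrix inequality (LMI) by polynomial operations that do not depend upon $\theta$. The answer, Theorem \ref{thm:main}, is that the evident topological condition is sufficient: each slice $E^\theta=\{x:(\theta,x)\in E\}$ must be empty or contractible.

Three accompanying results can be stated without parameters.
\smallskip

\noindent
(1) Theorem \ref{thm:contractible} is the case of a single set. It gives a positive answer to \cite[Open question M.1]{Lee}.
\smallskip

\noindent
(2) Theorem \ref{thm:simple} determines when two arbitrary open semialgebraic sets can be converted into one another.
\smallskip

\noindent
(3) Theorem \ref{thm:switched} shows that state feedback for switched systems can violate the topological condition. It gives a negative answer to \cite[Open question M.4]{Lee}.
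\smallskip

These three theorems are formulated next. Earlier work is discussed in Section \ref{sec:related} and the plan of the article is described in Section \ref{sec:guide}.

\subsection{Slack variables}

A \df{matrix polynomial} will always mean a symmetric matrix whose entries are real polynomials in commuting variables. The notation $M\succ0$ indicates that $M$ is positive definite.

Let $X\subseteq\RR^n$ be open and semialgebraic. A \df{lift} of $X$ is a set
\[
W=\{(x,w)\in\RR^n\times\RR^k: F(x,w)\succ0\}
\]
whose projection to $\RR^n$ is $X$, where $F$ is a matrix polynomial that is affine in the \df{slack variables} $w$. Two open semialgebraic sets are \df{slack equivalent} if they are the ends of a finite chain in which any two neighbors either differ by a permutation of coordinates, or are such that one is a lift of the other. An \df{LMI set} has the form $\{y:L(y)\succ0\}$ with $L$ an affine matrix polynomial.

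For example, introducing a Lyapunov matrix produces a lift of a set of stabilizing gains. The nonconvex set
\[
\{(x,w):\operatorname{diag}(x,\,w,\,1-xw)\succ0\}
\]
is a lift of the LMI set $\{x:x>0\}$.

\subsection{Contractible sets are equivalent to LMI sets}

\begin{theorem}\label{thm:contractible}
An open semialgebraic subset of $\RR^n$ is slack equivalent to an LMI set if and only if it is empty or contractible.
\end{theorem}

\subsection{Simple homotopy type is a complete invariant}

A \df{complex} on a finite set $V$ is a collection $K$ of nonempty subsets of $V$ that contains every nonempty subset of each of its members. Suppose that $\sigma\in K$ is properly contained in exactly one member $\tau=\sigma\cup\{v\}$ of $K$. The removal of $\sigma$ and $\tau$ is an \df{elementary collapse}. We write $K\searrow K'$ if $K'$ results from $K$ by finitely many of these. Two complexes have the same \df{simple homotopy type} if they are connected by elementary collapses, their inverses and relabelings of vertices.

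A nonempty semialgebraic set $X$ is semialgebraically homeomorphic to a union of open simplices of a finite complex. Order these simplices by the face relation, and let $s(X)$ be the simple homotopy type of the complex of chains in this poset. That $s(X)$ does not depend upon the triangulation is checked in Section \ref{sec:corollaries}.

\begin{theorem}\label{thm:simple}
Nonempty open semialgebraic sets $X\subseteq\RR^n$ and $Y\subseteq\RR^{n'}$ are slack equivalent if and only if $s(X)=s(Y)$. The simple homotopy type of every nonempty complex occurs.
\end{theorem}

In particular, semialgebraically homeomorphic open sets are slack equivalent. Thus substitutions such as $Y=KP$, on which LMI synthesis usually relies, do not enlarge the equivalence relation. On the other hand, homotopy equivalence is not enough: the lens spaces $L(7,1)$ and $L(7,2)$ are homotopy equivalent but have different simple homotopy types \cite{Cohen}.

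\subsection{Switched systems}

Given matrices $A_i$ and $B_i$ for $i=0,\dots,N$, let $\mathcal K$ denote the set of tuples $(K_0,\dots,K_N)$ for which
\[
x_{t+1}=(A_{i_t}+B_{i_t}K_{i_t})x_t
\]
is exponentially stable, uniformly over all sequences $(i_t)$. The tuples admitting a common quadratic Lyapunov function form an empty or contractible set, as the substitution $Y_i=K_iP$ shows. The full set $\mathcal K$ behaves differently.

\begin{theorem}\label{thm:switched}
For each $d\ge1$ there is a single input system with $2d+3$ states and $4d+3$ modes for which $\mathcal K$ is homotopy equivalent to the sphere $S^{d-1}$. In particular, $\mathcal K$ can be disconnected.
\end{theorem}

\subsection{Related results and remarks}\label{sec:related}

The closest earlier work is that of Lee \cite{Lee}, who formalized the standard manipulations of matrix inequalities and observed that they preserve the homotopy type of the solution set. He proved that every contractible open semialgebraic set can be reached from an LMI if arbitrary semialgebraic homeomorphisms and semialgebraic lifts are allowed \cite[Corollary 5.4]{Lee}. Rational changes of coordinates suffice if the lifted inequalities may be restricted to arbitrary open semialgebraic domains with convex fibers \cite[Proposition H.11]{Lee}.

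In both results part of the problem can be absorbed into a nonrational map or into the domain of a lift. Open question M.1 of \cite{Lee} asks whether the conclusion survives when the lifted entries must be rational functions defined on a whole product domain. In Theorem \ref{thm:contractible} they are polynomials on the whole space, and the only changes of coordinates are permutations.

Open question M.2 of \cite{Lee} asks what must be added to the contractibility of the slices to obtain a reformulation that is uniform in the data. With uniformity understood as in Section \ref{sec:general}, namely a single chain whose matrices are polynomial in the data, Theorem \ref{thm:main} shows that nothing need be added. We make no claim about other formalizations of uniformity. Lee also found a robust stabilization problem whose gains have the homotopy type of a circle \cite[Theorem 6.4]{Lee}. There one gain must serve all the plants, whereas in Theorem \ref{thm:switched} each mode has its own.

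Slack equivalence is a semidefinite relative of the stable equivalence used by Mn\"ev \cite{Mnev} and Richter-Gebert \cite{RG} for realization spaces. It is much coarser than being the projection of a single LMI set. Indeed, Scheiderer \cite{Sch} disproved the conjecture of Helton and Nie \cite{HN} that every convex semialgebraic set is a projected spectrahedron. That obstruction does not arise here because variables can be removed one at a time, with a new lift for each.

Several of our tools are classical. Representing convex sets by sums of squares of bounded degree is the method of Lasserre \cite{Las}, and forming convex hulls by adding cones goes back to Balas \cite{Balas}. The set that mediates between a cover and its nerve in Lemma \ref{lem:nerve} is an open version of a construction of Segal \cite{Segal}. The topological input consists of Whitehead's theory of collapses \cite{Wh} and Barmak's form \cite{Bar} of Quillen's Theorem A.

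\subsection{Reader's guide}\label{sec:guide}

Section \ref{sec:general} introduces parameters and states the main result together with a normal form, Theorem \ref{thm:normal}. Theorems \ref{thm:contractible} and \ref{thm:simple} are deduced from these in Section \ref{sec:corollaries}. Theorem \ref{thm:switched} is proved in Section \ref{sec:switched}.

The three parts of Theorem \ref{thm:normal} are established in Sections \ref{sec:intervals}, \ref{sec:nerves} and \ref{sec:collapses}. The first of these sections contains the algebra. It shows that an open family of intervals has a semidefinite description with polynomial coefficients, even when the endpoints are algebraic and discontinuous. The other two are combinatorial. The main result is proved in Section \ref{sec:proofmain}. An appendix supplies a fact about contractible complexes.

\section{The general theorem}\label{sec:general}

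\subsection{Families and slices}

Fix a semialgebraic set $\Theta\subseteq\RR^m$, not necessarily open. A \df{family over $\Theta$} is a semialgebraic set $E\subseteq\Theta\times\RR^n$ that is open in $\Theta\times\RR^n$. The case $n=0$ is allowed. Its \df{slices} are the sets $E^\theta=\{x:(\theta,x)\in E\}$.

A \df{lift} of $E$ is a family
\[
W=\{(\theta,x,w)\in\Theta\times\RR^n\times\RR^k:F(\theta,x,w)\succ0\}
\]
that projects onto $E$, where $F$ is a matrix polynomial affine in $w$. Lifts and permutations of the coordinates other than $\theta$ generate \df{slack equivalence over $\Theta$}, denoted $\sim$. An \df{LMI family} is a set
\[
\{(\theta,y)\in\Theta\times\RR^k:L(\theta,y)\succ0\}
\]
with $L$ polynomial in $\theta$ and affine in $y$.

A family over $\Theta\times\RR$ is also a family over $\Theta$ with one more variable. Families that are equivalent over $\Theta\times\RR$ are equivalent over $\Theta$.

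The following standard fact (see \cite[Lemma 5.1]{Lee}) shows that $\sim$ preserves the homotopy type of every slice.

\begin{lemma}\label{lem:homotopy}
Suppose $W\subseteq\RR^n\times\RR^k$ is open and has convex fibers over $\RR^n$. Then the projection of $W$ onto its image is a homotopy equivalence.
\end{lemma}

\begin{proof}
Since $W$ is open, constant sections exist locally. A partition of unity combines them into a continuous section. Straight lines in the fibers deform $W$ onto this section.
\end{proof}

\subsection{Complexes over a parameter set}

Let $V$ be a finite set. For $\lambda\in\RR^V$ and $\sigma\subseteq V$, let
\[
\supp\lambda=\{v:\lambda_v\ge0\},\qquad
O_\sigma=\Big\{\lambda:\ \sum_{v\in V}\lambda_v>0,\ \ \supp\lambda\subseteq\sigma\Big\}.
\]
The set $O_\sigma$ is open and convex. Moreover,
\begin{equation}\label{eq:O}
O_\sigma\cap O_\tau=O_{\sigma\cap\tau}
\qquad\text{and}\qquad
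O_\sigma\ne\emptyset\iff\sigma\ne\emptyset.
\end{equation}

A \df{complex over $\Theta$} assigns to each $\theta$ a possibly empty complex $K_\theta$ on $V$ in such a way that each set $U_\sigma=\{\theta:\sigma\in K_\theta\}$ is semialgebraic and open in $\Theta$. It determines the family
\[
O(K)=\bigcup_\sigma U_\sigma\times O_\sigma
=\Big\{(\theta,\lambda):\ \sum_v\lambda_v>0,\ \ \supp\lambda\in K_\theta\Big\}.
\]

\subsection{Statement of the main result}

\begin{theorem}\label{thm:main}
For a family $E$ over a semialgebraic set $\Theta$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item Each slice $E^\theta$ is empty or contractible.
\item $E$ is slack equivalent over $\Theta$ to $\{\theta:E^\theta\ne\emptyset\}\times\RR^0$.
\item $E$ is slack equivalent over $\Theta$ to an LMI family.
\end{enumerate}
\end{theorem}

The proof rests on the following theorem, which requires no topological hypothesis.

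\begin{theorem}\label{thm:normal}
Let $\Theta$ be a semialgebraic set.
\begin{enumerate}[\rm(i)]
\item If a family $W\subseteq\Theta\times\RR^n\times\RR^k$ has convex fibers over $\Theta\times\RR^n$, then $W$ is slack equivalent to its projection to $\Theta\times\RR^n$.
\item Every family over $\Theta$ is slack equivalent to $O(K)$ for some complex $K$ over $\Theta$.
\item If $\Theta$ is a point and the complexes $K$ and $K'$ have the same simple homotopy type, then $O(K)\sim O(K')$.
\end{enumerate}
\end{theorem}

\begin{remark}
If two lifts of the same family are defined by $F_1(\theta,x,w_1)$ and $F_2(\theta,x,w_2)$, then $F_1\oplus F_2$ defines a lift of each of them. Hence a member of a chain that is the projection of both its neighbors can be replaced by a lift of both. Thus every intermediate member of the chain in Theorem \ref{thm:main} can be taken to be the solution set of a polynomial matrix inequality.

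The theorem asserts that a chain exists. The chain constructed here is very large, and no efficient algorithm is claimed.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} fails if all the matrix polynomials are required to be diagonal, that is, if linear programs replace LMIs. Let $\Theta=(0,\infty)$ and
\[
E=\{(\theta,z):z>0,\ \ \theta<z^2<2\theta\}.
\]
Order $\RR(t)$ so that $t$ is a positive infinitesimal and put $\theta=t$. By Tarski's transfer principle, a chain remains valid over the real closure of $\RR(t)$. By Fourier--Motzkin elimination, linear inequalities with coefficients in $\RR(t)$ that are solvable in the real closure are solvable in $\RR(t)$.

A diagonal chain ending in a linear program would therefore produce $z\in\RR(t)$ with $t<z^2<2t$. No such $z$ exists, because $z^2$ has even order at $t=0$.
\end{remark}

\section{The proofs of Theorems \ref{thm:contractible} and \ref{thm:simple}}\label{sec:corollaries}

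Theorem \ref{thm:contractible} is Theorem \ref{thm:main} with $\Theta$ a point. For Theorem \ref{thm:simple} we need a flexible way to compute $s(X)$.

Let $\operatorname{ch}(Q)$ denote the complex of chains of a finite poset $Q$. A \df{model} of a nonempty semialgebraic set $X$ is a map $q:X\to Q$ such that, for each $a\in Q$, the set
\[
X_a=\{x\in X:q(x)\ge a\}
\]
is semialgebraic, open in $X$ and contractible.

We use the following theorem of Barmak \cite{Bar}. If $f:P\to Q$ is an order preserving map of finite posets and $\operatorname{ch}(\{p:f(p)\ge a\})$ is contractible for every $a\in Q$, then $\operatorname{ch}(P)$ and $\operatorname{ch}(Q)$ have the same simple homotopy type.

\begin{lemma}\label{lem:model}
The type $s(X)$ is well defined and $X$ has a model. If $q:X\to Q$ is any model, then $s(X)$ is the simple homotopy type of $\operatorname{ch}(Q)$.
\end{lemma}

\begin{proof}
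Triangulate $X$ and let $P$ be the poset of its open simplices. The union of the simplices in any subset $P'\subseteq P$ deformation retracts onto the subcomplex $\operatorname{ch}(P')$ of the barycentric subdivision. The simplices having a given face $p\in P$ form an open subset of $X$, and their complex of chains is a cone. Hence the natural map $X\to P$ is a model.

Now let $q:X\to Q$ be a model, and suppose the triangulation is such that $q$ is constant on each open simplex. If $p$ is a face of $p'$, then the open set $X_{q(p)}$ meets $p'$, so $q(p')\ge q(p)$. Thus $q$ induces an order preserving map $P\to Q$. The complex $\operatorname{ch}(\{p:q(p)\ge a\})$ is homotopy equivalent to $X_a$. By Barmak's theorem, $\operatorname{ch}(P)$ and $\operatorname{ch}(Q)$ have the same simple homotopy type.

A triangulation can be chosen compatible with finitely many semialgebraic subsets \cite[Chapter 8]{vdD}, and so with any two given models. Hence all models give the same type.
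\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Let $\pi:W\to X$ be the projection from a lift and let $q$ be a model of $X$. By Lemma \ref{lem:homotopy}, each $\pi^{-1}(X_a)$ is contractible. Hence $q\circ\pi$ is a model of $W$, and $s(W)=s(X)$. Thus $s$ is an invariant of slack equivalence.

Let $K$ be a nonempty complex, ordered by reverse inclusion. The map $\supp:O(K)\to K$ is a model, since $O(K)_\sigma=O_\sigma$. Therefore $s(O(K))$ is the simple homotopy type of the barycentric subdivision of $K$, which is that of $K$. In particular, every type occurs.

Finally, suppose $s(X)=s(Y)$. By Theorem \ref{thm:normal}(ii), $X\sim O(K)$ and $Y\sim O(K')$ for some complexes $K$ and $K'$. By the two preceding paragraphs, these have the same simple homotopy type. Theorem \ref{thm:normal}(iii) now gives $X\sim Y$.
\end{proof}

\section{The proof of Theorem \ref{thm:switched}}\label{sec:switched}

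Let $e_0,\dots,e_d$ be the standard basis of $\RR^{d+1}$. List the vectors $(e_0\pm e_i)/\sqrt2$, $1\le i\le d$, as $c_1,\dots,c_{2d}$, and put $c_{2d+1}=c_1$. Any two distinct vectors among the $e_i$ and $c_\ell$ have inner product at most $1/\sqrt2$ in absolute value.

Fix a small $\varepsilon>0$ and let $\gamma=1+\varepsilon/\sqrt2$. Let $(a_j,b_j)$, $1\le j\le 4d+2$, be the pairs
\[
\big(\pm(1-\varepsilon)e_i,\ e_i\big)\quad(0\le i\le d)
\qquad\text{and}\qquad
\big(\gamma c_\ell,\ c_{\ell+1}\big)\quad(1\le\ell\le2d).
\]
The state is $(p,q,r)\in\RR^{d+1}\times\RR^{d+1}\times\RR$ and the modes are
\begin{align*}
A_0(p,q,r)&=(0,p,0), & B_0u&=(0,0,u),\\
A_j(p,q,r)&=\big((a_j^Tq+r)b_j,\,0,\,0\big), & B_j&=0\qquad(j\ge1).
\end{align*}
Thus the actuator is available only in mode $0$. The gains $K_j$ with $j\ge1$ contribute a Euclidean factor to $\mathcal K$ and can be ignored. Write $K_0(p,q,r)=k^Tp+\kappa(q,r)$, with $\kappa$ a linear functional, and proceed in steps.
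\bigskip

\noindent
{\bf 1.} {\it The set $\mathcal K$ deformation retracts onto the subset $\mathcal K_0$ on which $\kappa=0$.}
\bigskip

Let $M_i(\tau)$ denote the closed loop matrices when $\kappa$ is replaced by $\tau\kappa$, $0\le\tau\le1$. Only $M_0$ depends upon $\tau$. The range of each $M_i(\tau)$ lies in one of the subspaces $\{q=0,\,r=0\}$ and $\{p=0\}$. On the first, $M_0(\tau)=M_0(1)$. On the second, $M_0(\tau)=\tau M_0(1)$. Consequently,
\[
M_{i_n}(\tau)\cdots M_{i_1}(\tau)=\tau^\nu M_{i_n}(1)\cdots M_{i_2}(1)M_{i_1}(\tau)
\]
for some integer $\nu\ge0$. Hence stability for $\tau=1$ implies stability for all $\tau\in[0,1]$.
\bigskip

\noindent
{\bf 2.} {\it Give the arrow $j\to j'$ the weight $|(a_{j'}+k)^Tb_j|$. Then $k\in\mathcal K_0$ if and only if the product of the weights along every simple directed cycle, loops included, is less than one.}
\bigskip

When $\kappa=0$, we have $M_0^2=0$ and $M_jM_{j'}=0$ for $j,j'\ge1$. So a nonzero product alternates between $M_0$ and the other modes. Moreover,
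\[
M_jM_0(p,q,r)=(R_jp,0,0),\qquad R_j=b_j(a_j+k)^T.
\]
The norm of a product of the rank one matrices $R_j$ is at most a constant times the weight of the corresponding path. A path decomposes into simple cycles and a path of bounded length, so the condition is sufficient. It is necessary because the product around a cycle has spectral radius equal to the weight of the cycle.
\bigskip

\noindent
{\bf 3.} {\it If $\varepsilon$ is small enough, then $\mathcal K_0$ is homotopy equivalent to $S^{d-1}$.}
\bigskip

The two loops belonging to $e_i$ both have weight less than one if and only if $|k_i|<\varepsilon$. Assume from now on that this holds for all $i$.

Call an arrow $j\to j'$ matched if $a_{j'}$ is a multiple of $b_j$. Matched arrows have weight $1+O(\varepsilon)$ and all others have weight at most $1/\sqrt2+O(\varepsilon)$. A simple cycle has at most $4d+2$ arrows. Hence, for small $\varepsilon$, a simple cycle with an unmatched arrow has weight less than one.

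The matched arrows between the two modes belonging to $e_i$ have weight less than one. The only remaining simple cycle runs through $c_1,\dots,c_{2d}$. Writing $k=(s,y_1,\dots,y_d)$, we conclude that
\[
\mathcal K_0=\Big\{(s,y)\in(-\varepsilon,\varepsilon)^{d+1}:\
\prod_{i=1}^d\Big[\Big(1+\frac{\varepsilon+s}{\sqrt2}\Big)^2-\frac{y_i^2}{2}\Big]<1\Big\}.
\]
The product increases with $s$ and tends to $\prod_i(1-y_i^2/2)$ as $s\downarrow-\varepsilon$. Thus the fiber over $y$ is an interval, which is nonempty exactly when $y\ne0$. By Lemma \ref{lem:homotopy}, $\mathcal K_0$ is homotopy equivalent to $(-\varepsilon,\varepsilon)^d\setminus\{0\}$. \qed

\section{Intervals with algebraic endpoints}\label{sec:intervals}

This section proves Theorem \ref{thm:normal}(i). Throughout, $\Xi$ is a semialgebraic subset of a Euclidean space, with points denoted $b$.

A set $C\subseteq\Xi\times\RR^k$ is \df{representable} if
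\[
C=\{(b,z)\in\Xi\times\RR^k:F(b,z,u)\succ0\ \text{for some }u\}
\]
for a matrix polynomial $F$ that is affine in $(z,u)$ jointly. Direct sums show that finite intersections of representable sets are representable. So are preimages under fixed affine maps in $z$, and projections that forget coordinates of $z$. So also is the fiberwise Minkowski sum of two representable sets, by means of
\[
F_1(b,z',u_1)\oplus F_2(b,z-z',u_2).
\]

For a function $h$ on $\Xi$, let
\[
C(h)=\{(b,s,y)\in\Xi\times\RR^2:\ s>0,\ \ y<s\,h(b)\}.
\]

\subsection{Continuous endpoints}

Two results from real algebraic geometry are needed. The first is the finiteness theorem \cite[Theorem 2.7.2]{BCR}: a closed semialgebraic set is a finite union of sets of the form $\{g_1\ge0,\dots,g_r\ge0\}$.

The second is Stengle's theorem \cite{St} with degree bounds \cite{LPR}. Suppose a polynomial $f$ vanishes on the possibly empty set $\{g_1\ge0,\dots,g_r\ge0\}$. Then
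\[
-f^{2\ell}=\sum_g\sigma_g\,g
\]
for some $\ell\ge1$ and sums of squares $\sigma_g$, where $g$ runs over the products of subsets of the $g_i$, the empty product included. Both $\ell$ and the degrees of the $\sigma_g$ are bounded in terms of $r$, the number of variables, and a bound on the degrees of $f$ and the $g_i$. The bound does not depend upon the coefficients.

\begin{lemma}\label{lem:continuous}
If $h:\Xi\to[-1,1]$ is continuous and semialgebraic, then $C(h)$ is representable.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the closure of the graph of $h$ in the ambient Euclidean space. By continuity, the fiber of $\Gamma$ over $b\in\Xi$ is $\{h(b)\}$. Write $\Gamma$ as a finite union of sets $Z_j$, each defined by weak polynomial inequalities in $(b,t)$. Let $G_j$ be the set of products of subsets of the polynomials defining $Z_j$.

Fix $b\in\Xi$ and $j$. The polynomial $t-h(b)$ in the single variable $t$ vanishes on the fiber of $Z_j$ over $b$. Hence there is a $D$, independent of $b$ and $j$, such that
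\begin{equation}\label{eq:stengle}
-(t-h(b))^{2\ell}=\sum_{g\in G_j}\sigma_g(t)\,g(b,t)
\end{equation}
with $1\le\ell\le D$ and sums of squares $\sigma_g$ of degree at most $2D$. Given $\varepsilon>0$, the polynomial
\[
\varepsilon+(t-h(b))+c\,(t-h(b))^{2\ell}
\]
is nonnegative on $\RR$ for large $c>0$, and is therefore a sum of squares. Add $c$ times \eqref{eq:stengle} to it. With $m(t)=(1,t,\dots,t^D)^T$, the result is
\begin{equation}\label{eq:gram}
t-h(b)+\varepsilon=\sum_{g\in G_j}m(t)^TQ^0_{j,g}\,m(t)\;g(b,t),
\qquad Q^0_{j,g}\succeq0.
\end{equation}

Now regard symmetric matrices $Q_{j,g}$ of size $D+1$ as variables, and define $r_{jk}$ by
\[
st-y-\sum_{g\in G_j}m(t)^TQ_{j,g}\,m(t)\;g(b,t)=\sum_{k\ge0}r_{jk}t^k.
\]
Each $r_{jk}$ is polynomial in $b$ and linear in $(s,y,Q)$. Consider the system
\begin{equation}\label{eq:system}
s>0,\qquad Q_{j,g}\succ0,\qquad r_{j0}>\sum_{k\ge1}|r_{jk}|
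\qquad\text{for all $j$ and $g$}.
\end{equation}
The last condition amounts to finitely many strict linear inequalities in the $r_{jk}$. So \eqref{eq:system} has the required form.

Suppose \eqref{eq:system} holds. Choose $j$ with $(b,h(b))\in Z_j$ and put $t=h(b)$. Since $|t|\le1$ and $g(b,t)\ge0$ for $g\in G_j$,
\[
s\,h(b)-y\ge\sum_k r_{jk}t^k>0.
\]

Conversely, suppose $s>0$ and $s\,h(b)-y=2s\varepsilon>0$. By \eqref{eq:gram}, the choice $Q_{j,g}=sQ^0_{j,g}$ gives $r_{j0}=s\varepsilon$ and $r_{jk}=0$ for $k\ge1$. Adding a small positive multiple of the identity to each $Q_{j,g}$ produces a solution of \eqref{eq:system}.
\end{proof}

\subsection{Semicontinuous endpoints}

\begin{lemma}\label{lem:lsc}
If $h:\Xi\to[0,1]$ is lower semicontinuous and semialgebraic, then $C(h)$ is representable.
\end{lemma}

\begin{proof}
Partition $\Xi$ into finitely many cells on each of which $h$ is continuous \cite[Chapter 3]{vdD}. Fix one of them, $S$. Since cells are locally closed, $\overline S\setminus S$ is closed. Let
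\[
\delta(b)=\min\{1,\dist(b,\overline S\setminus S)\},
\qquad U=\{b\in\Xi:\delta(b)>0\},
\]
with $\delta=1$ if $S$ is closed. Then $S\subseteq U$, and $\dist(b,S)>0$ for $b\in U\setminus S$.

Let $\chi$ be the continuous function that is $0$ on $[0,2]$, is $1$ on $[3,\infty)$, and is affine in between. Define $\varphi=h$ on $S$ and
\[
\varphi(b)=\inf_{b'\in\Xi}\Big[h(b')+\chi\Big(\frac{|b-b'|}{\dist(b,S)}\Big)\Big]
\qquad\text{for }b\in U\setminus S.
\]
The function $\varphi$ is semialgebraic, and $0\le\varphi\le h$, as the choice $b'=b$ shows. It is continuous on $U\setminus S$, being the infimum of a locally equicontinuous family.

To check continuity at $b_0\in S$, let $b\to b_0$ in $U\setminus S$. Choosing $b'\in S$ with $|b-b'|\le2\dist(b,S)$ gives $\limsup\varphi(b)\le h(b_0)$. In the other direction, the terms in which $\chi=1$ are at least $1\ge h(b_0)$. In the remaining terms $|b-b'|\le3|b-b_0|$. Hence lower semicontinuity gives $\liminf\varphi(b)\ge h(b_0)$. Thus $\varphi$ is continuous on $U$.

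Extend $\varphi$ by zero to a function $h_S$ on $\Xi$. Then $0\le h_S\le h$, with equality on $S$, and $\delta h_S$ is continuous on $\Xi$. Moreover, $(b,s,y)\in C(h_S)$ if and only if there is a $\mu$ such that
\begin{equation}\label{eq:mu}
\mu>0,\qquad \mu\,\delta(b)<s,\qquad y<\mu\,\delta(b)h_S(b).
\end{equation}
Indeed, off $U$ both conditions say that $s>0$ and $y<0$. On $U$ the product $\mu\,\delta(b)$ ranges over $(0,s)$. Condition \eqref{eq:mu} says that $(b,\mu,-s)\in C(-\delta)$ and $(b,\mu,y)\in C(\delta h_S)$. By Lemma \ref{lem:continuous}, $C(h_S)$ is representable.

Finally, $C(h)$ is the fiberwise Minkowski sum of the sets $C(h_S)$. The sum is contained in $C(h)$ because each $h_S\le h$. Conversely, let $(b,s,y)\in C(h)$ with $b\in S$. Assign the vector $(\varepsilon,-\varepsilon)$ to each of the other cells. For small $\varepsilon>0$, the remainder lies in the fiber of $C(h_S)$.
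\end{proof}

\begin{proposition}\label{prop:interval}
If $W\subseteq\Xi\times\RR$ is semialgebraic and open in $\Xi\times\RR$, and its nonempty fibers are intervals, then $W$ is representable.
\end{proposition}

\begin{proof}
Let $f(b)$ and $g(b)$ in $[-\infty,\infty]$ be the infimum and supremum of the fiber over $b$. Then $W=\{z>f(b)\}\cap\{z<g(b)\}$. By symmetry it suffices to represent $\{z>f(b)\}$.

Since $W$ is open, $f$ is upper semicontinuous. Let $f_\pm=\max\{\pm f,0\}$ and
\[
\zeta=\frac1{1+f_+},\qquad \eta=\frac1{1+f_-},
\]
with $1/\infty=0$. Both $\zeta$ and $1-\eta$ are lower semicontinuous, with values in $[0,1]$.

Now $z>f(b)$ if and only if there is an $s$ with
\[
0<s<1+f_-(b)\qquad\text{and}\qquad z+s>1+f_+(b).
\]
These two conditions say that $(b,s,s-1)\in C(1-\eta)$ and $(b,z+s,1)\in C(\zeta)$. Apply Lemma \ref{lem:lsc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}\,{\rm(i)}]
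Projections of open convex sets are open and convex. So the last $k$ coordinates can be forgotten one at a time, and it suffices to treat $k=1$.

Apply Proposition \ref{prop:interval} with $\Xi=\Theta\times\RR^n$ to obtain $F(b,z,u)$. The set $\{(b,z,u):b\in\Xi,\ F\succ0\}$ is a lift of $W$, with slack variables $u$. It is also a lift of the projection of $W$, with slack variables $(z,u)$.
\end{proof}

\section{Nerves}\label{sec:nerves}

The \df{nerve} of a finite collection of sets $X_v\subseteq\Theta\times\RR^n$, $v\in V$, assigns to $\theta$ the complex
\[
N_\theta=\Big\{\emptyset\ne\sigma\subseteq V:\ \bigcap_{v\in\sigma}X_v^\theta\ne\emptyset\Big\}.
\]
If the $X_v$ are families, then $N$ is a complex over $\Theta$, because projections are open maps.

\begin{lemma}\label{lem:nerve}
Suppose $X=\bigcup_{v\in V}X_v$, where each $X_v$ is a family with convex slices. If $N$ is the nerve of this cover, then $X\sim O(N)$.
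\end{lemma}

\begin{proof}
Let $X_\sigma=\bigcap_{v\in\sigma}X_v$ and consider the family
\[
W=\bigcup_{\sigma\ne\emptyset}X_\sigma\times O_\sigma
=\Big\{(\theta,x,\lambda):\ \sum_v\lambda_v>0,\ \ (\theta,x)\in X_{\supp\lambda}\Big\}.
\]
Its fiber over $(\theta,x)$ is $O_\sigma$ with $\sigma=\{v:(\theta,x)\in X_v\}$. This set is convex, and it is nonempty exactly when $(\theta,x)\in X$.

If $\sum_v\lambda_v>0$, then the fiber of $W$ over $(\theta,\lambda)$ is $X^\theta_{\supp\lambda}$. This set is convex, and it is nonempty exactly when $(\theta,\lambda)\in O(N)$. Two applications of Theorem \ref{thm:normal}(i) give $X\sim W\sim O(N)$.
\end{proof}

An open semialgebraic set need not be a finite union of convex sets. In one variable such covers do exist, even in the presence of parameters.

\begin{lemma}\label{lem:cover}
Every family $U\subseteq\Theta\times\RR$ is a finite union of families with convex slices.
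\end{lemma}

\begin{proof}
Take a cylindrical cell decomposition compatible with $U$. Each component of a slice $U^\theta$ contains the slice of some band cell contained in $U$. For each such cell, with base $S$, choose a continuous semialgebraic section $c:S\to\RR$.

Some coordinate projection $p$ maps the cell $S$ homeomorphically onto an open set \cite[Chapter 3]{vdD}. Composition with $(p|_S)^{-1}\circ p$ therefore extends $c$ continuously to the open set $S'=p^{-1}(p(S))$.

Let $I$ consist of those $(\theta,z)$ with $\theta\in S'\cap\Theta$ for which the closed segment joining $c(\theta)$ to $z$ lies in $U^\theta$. The set $I$ is semialgebraic and has convex slices. It is open because the segment is compact. These finitely many sets have union $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}\,{\rm(ii)}]
Argue by induction on the number $n$ of variables, for all $\Theta$ at once. If $n=0$, apply Lemma \ref{lem:nerve} to the cover with one member.

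Let $E\subseteq\Theta\times\RR^n$ with $n\ge1$, and regard $E$ as a family in $n-1$ variables over $\Theta\times\RR$. By induction it is equivalent over $\Theta\times\RR$, and hence over $\Theta$, to a set
\[
\bigcup_\sigma U_\sigma\times O_\sigma,
\]
where each $U_\sigma\subseteq\Theta\times\RR$ is a family over $\Theta$. By Lemma \ref{lem:cover}, this set is a finite union of families $I\times O_\sigma$ whose slices over $\Theta$ are convex. Lemma \ref{lem:nerve} completes the induction.
\end{proof}

\section{Collapses}\label{sec:collapses}

A \df{polyhedral set over $\Theta$} is a finite union
\[
P=\bigcup_iU_i\times P_i,
\]
where each $U_i$ is semialgebraic and open in $\Theta$, and each $P_i$ is a compact convex polytope in a common Euclidean space. We call the list of pieces $U_i\times P_i$ a \df{presentation} of $P$.

Let $P(\varepsilon)$ be the family whose slices are the open $\varepsilon$-neighborhoods of the slices of $P$. It depends only upon the set $P$. By compactness, if $\varepsilon$ is small, then the $\varepsilon$-neighborhoods of any collection of the $P_i$ have a common point only if those $P_i$ do. Lemma \ref{lem:nerve} therefore gives $P(\varepsilon)\sim O(N)$ for all small $\varepsilon$, where $N$ is the nerve of the presentation.

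Let $[P]$ denote the slack equivalence class of $P(\varepsilon)$ for small $\varepsilon$. We have shown that {\it $[P]$ depends only upon the set $P$, and that it is determined by the nerve of any one presentation.}

For $\sigma\subseteq V$, let $|\sigma|\subseteq\RR^V$ be the convex hull of the corresponding unit vectors. For a complex $K$ over $\Theta$, let $|K|=\bigcup_\sigma U_\sigma\times|\sigma|$. By \eqref{eq:O}, the collections $\{U_\sigma\times|\sigma|\}$ and $\{U_\sigma\times O_\sigma\}$ have the same nerve. Hence
\begin{equation}\label{eq:realization}
O(K)\in\big[\,|K|\,\big].
\end{equation}
For the same reason, the nerve theorem \cite{Bj} shows that $O(K)^\theta$ is homotopy equivalent to $|K_\theta|$.

Let $\Delta$ denote the complex of all nonempty subsets of $V$.

\begin{lemma}\label{lem:collapse}
Let $M'$ be obtained from a complex $M$ on $V$ by an elementary collapse, and let $U$ be semialgebraic and open in $\Theta$. Suppose $R=\bigcup_iU_i\times P_i$ is a polyhedral set such that, whenever $U_i$ meets $U$, either $P_i=|\Delta|$ or $P_i=|\omega|$ for some $\omega\in M'$. Then
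\[
\big[R\cup(U\times|M|)\big]=\big[R\cup(U\times|M'|)\big].
\]
\end{lemma}

\begin{proof}
Let $\sigma$ and $\tau=\sigma\cup\{v\}$ be the simplices removed, and let $\beta$ be the barycenter of $|\sigma|$. For each proper subset $\rho$ of $\sigma$, the empty set included, let
\[
T'_\rho=|\rho\cup\{v\}|,\qquad T_\rho=\conv(T'_\rho\cup\{\beta\}).
\]
The $T_\rho$ have union $|\tau|$, and each $T'_\rho$ lies in $|M'|$.

Present $R\cup(U\times|M|)$ by the pieces of $R$, the pieces $U\times|\omega|$ for $\omega\in M'$, and the pieces $U\times T_\rho$. Replacing each $T_\rho$ by $T'_\rho$ gives a presentation of $R\cup(U\times|M'|)$. It suffices to show that the two nerves coincide.

Only collections that include some $T_\rho$, over points $\theta\in U$, need to be examined. Every other polytope present over such a point is $|\Delta|$ or a simplex of $M'$. If the collection includes no simplex of $M'$ among these other polytopes, then the vertex $v$ lies in its intersection both before and after the replacement.

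Suppose instead that it includes $|\omega|$ with $\omega\in M'$. Then $\omega$ does not contain $\sigma$. A point of $T_\rho\setminus T'_\rho$ has positive coordinates at all the vertices of $\sigma$, and so does not lie in $|\omega|$. Hence $T_\rho\cap|\omega|=T'_\rho\cap|\omega|$ for every $\rho$, and the intersection is unchanged.
\end{proof}

Theorem \ref{thm:normal}(iii) follows from \eqref{eq:realization} and Lemma \ref{lem:collapse}, with $R$ empty and $U=\Theta$ a point.

\section{Proof of the main result, Theorem \ref{thm:main}}\label{sec:proofmain}

The slices of an LMI family are convex, so (c) implies (a) by Lemma \ref{lem:homotopy}.

Let $U=\{\theta:E^\theta\ne\emptyset\}$. Proposition \ref{prop:interval}, applied to $U\times\RR$ with $\Xi=\Theta$, yields an LMI family that is a lift of $U\times\RR^0$. Hence (b) implies (c).

It remains to show that (a) implies (b). By Theorem \ref{thm:normal}(ii), $E\sim O(K)$ for a complex $K$ over $\Theta$. Since homotopy types of slices are preserved, $K_\theta$ is contractible for $\theta\in U$ and empty otherwise.

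Let $L_1,\dots,L_r$ be the distinct nonempty complexes among the $K_\theta$, numbered so that $L_j\subseteq L_i$ implies $j\le i$. By Lemma \ref{lem:whitehead}, after adding unused vertices to $V$ we may assume that
\begin{equation}\label{eq:collapse}
\Delta\searrow L_i\qquad\text{for }i=1,\dots,r.
\end{equation}
Unused vertices do not affect the nerve of the nonempty pieces of $|K|$, and so do not affect $[\,|K|\,]$. The argument now proceeds in steps.
\bigskip

\noindent
{\bf 1.} {\it There are open semialgebraic subsets $\Omega_1,\dots,\Omega_r$ of $\Theta$ such that
\[
|K|=\bigcup_{i=1}^r\Omega_i\times|L_i|,
\]
and such that $L_j\subseteq L_i$ whenever $j<i$ and $\Omega_j$ meets $\Omega_i$.}
\bigskip

Let $S_i=\{\theta:K_\theta=L_i\}$ and $H_i=\{\theta:K_\theta\supseteq L_i\}$. The set $H_i$ is open and contains $S_i$. If $L_i$ and $L_j$ are not comparable under inclusion, then $H_i$ does not meet $S_j$. In that case $\dist(\theta,S_j)>0$ for all $\theta\in S_i$.

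Let $\Omega_i$ consist of those $\theta\in H_i$ such that
\[
\dist(\theta,S_i)<\dist(\theta,S_j)
\]
for every $j$ for which $L_j$ is not comparable with $L_i$. Then $\Omega_i$ is open and $S_i\subseteq\Omega_i\subseteq H_i$, which gives the formula for $|K|$. If $L_i$ and $L_j$ are not comparable, then $\Omega_i$ and $\Omega_j$ are disjoint. The second assertion follows from the numbering.
\bigskip

\noindent
{\bf 2.} {\it The polyhedral sets
\[
P^{(i)}=\bigcup_{j\le i}\big(\Omega_j\times|L_j|\big)\ \cup\ \bigcup_{j>i}\big(\Omega_j\times|\Delta|\big),
\qquad 0\le i\le r,
\]
all have the same class.}
\bigskip

Fix $i\ge1$. Let $R$ be presented by the pieces $\Omega_j\times|\omega|$ for $j<i$ and $\omega\in L_j$, together with the pieces $\Omega_j\times|\Delta|$ for $j>i$. Then
\[
P^{(i-1)}=R\cup(\Omega_i\times|\Delta|),\qquad
P^{(i)}=R\cup(\Omega_i\times|L_i|).
\]
By Step 1, a piece of $R$ whose base meets $\Omega_i$ has as its polytope either $|\Delta|$ or a simplex of $L_i$. Every complex occurring in the collapse \eqref{eq:collapse} contains $L_i$. Hence Lemma \ref{lem:collapse}, over the open set $\Omega_i$, applies to each elementary step. Therefore $[P^{(i-1)}]=[P^{(i)}]$.
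\bigskip

\noindent
{\bf 3.} {\it $E\sim U\times\RR^0$.}
\bigskip

We have $P^{(r)}=|K|$ and $P^{(0)}=U\times|\Delta|$. By \eqref{eq:realization} and Step 2, $E\sim P^{(0)}(\varepsilon)$ for small $\varepsilon$. The latter family is the product of $U$ with a nonempty open convex set. By Theorem \ref{thm:normal}(i) it is equivalent to $U\times\RR^0$. \qed

\section{Appendix: Expanding a contractible complex to a simplex}

Whitehead's theorem \cite{Wh} (see also \cite{Bj,Cohen}) says that a finite contractible complex has the simple homotopy type of a vertex. The following consequence is known. A proof is included because its exact form is used in Section \ref{sec:proofmain}.

\begin{lemma}\label{lem:whitehead}
Let $L$ be a finite contractible complex. If $V$ is a sufficiently large finite set containing the vertices of $L$, then the full simplex $\Delta$ on $V$ collapses to $L$.
\end{lemma}

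\begin{proof}
Call a complex $A$ good if there is a complex $M$ that collapses both to $A$ and to a vertex. A vertex is good. Suppose $B\searrow A$. If $B$ is good, then so is $A$.

Conversely, suppose $A$ is good, with $M$ as in the definition. The standard triangulation of $A\times[0,1]$ collapses to either end. Attach $M$ to one end and identify $A$ with the other. The resulting complex $M^*$ collapses both to $A$ and to a vertex, and every simplex of $M^*$ whose vertices lie in $A$ belongs to $A$. Choose the remaining vertices of $M^*$ outside $B$. Then $B\cap M^*=A$, so $B\cup M^*$ collapses both to $B$ and to $M^*$. Thus $B$ is good.

By Whitehead's theorem, $L$ is good. Let $M$ collapse both to $L$ and to a vertex $p$, and let $aM$ be the cone over $M$ with a new apex $a$. For each pair $(\sigma,\tau)$ removed in $M\searrow p$, remove $(\sigma\cup\{a\},\tau\cup\{a\})$ from $aM$, in the same order. Then remove $(\{a\},\{a,p\})$. This shows that $aM\searrow M$.

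Finally, let $V$ contain the vertices of $aM$. Remove from $\Delta$ the pairs $(\rho,\rho\cup\{a\})$, where $\rho$ is nonempty, $a\notin\rho$ and $\rho\notin M$, in order of decreasing size. This gives $\Delta\searrow aM\searrow M\searrow L$.
\end{proof}

\end{document}
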